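# Breakdown in a narrow impurity band with a continuous spectrum of traps: critical fields and hysteresis at any hopping rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-field breakdown that accompanies the virtual Anderson transition in p-GaAs/AlGaAs wells has been described by a three-level model of impact ionization. We treat an arbitrary continuous spectrum of traps at zero temperature, keeping the hopping between individual traps and the Pauli exclusion. We obtain the exact threshold field and a lower bound on the holding field, which is attained in the limit of slow hopping. The bound is governed by the activation energy $\varepsilon_4$ and corrects the earlier estimate based on the depth of intermediate traps. We prove that the breakdown is hysteretic however fast the hopping is: the loop narrows at most as a power of the logarithm of the attempt frequency. For the rate equations used earlier we find the stationary solution for any spectrum in closed form and show that it has exactly one S-shaped fold.

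## I. Introduction

Impurity breakdown at low temperatures is an old subject, but its theory mostly concerns centres with a few sharp levels. Kastalsky [1] and Schöll [2] showed that ionization from an excited level, in addition to the ground level, can make the I–V curve S-shaped (see also [3]). Transport and switching with continuous band tails have been simulated for amorphous semiconductors [4]. A different route to bistability is electron overheating [5].

Agrinskaya, Kozub and Shamshur [6] observed an S-shaped curve at fields below 10 V/cm in weakly compensated p-type quantum wells (see also [7,8]). They attributed it to impact ionization of minority carriers, electrons, from the tail of the impurity band to delocalized states near its centre. They regarded a continuous spectrum as analytically intractable and kept only one tail level, one intermediate level and the band. Their estimate of the threshold field is the field $E_0$ given by

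$$eE_0\,(l_il_{e-ph})^{1/2}=\varepsilon_4/\sqrt5 ,\tag{1}$$

where $l_i$ and $l_{e-ph}$ are the elastic and inelastic mean free paths. For the holding field they replaced $\varepsilon_4$ by the smaller depth $\varepsilon_g$ of the intermediate level.

The picture requires the return of electrons to the tail to be slow. In a real impurity band, however, electrons can hop down a continuous ladder of states [9,10], and near the metal–insulator transition these hops may be much faster than capture. It is then unclear whether any hysteresis survives, or which depth should play the role of $\varepsilon_g$.

The present paper answers both questions. The mechanism of bistability is that of [1,2,6], and the threshold condition is the usual balance of ionization and capture. To our knowledge, the holding bound for arbitrary hopping, the proof of hysteresis at every hopping rate and the solution for a continuous spectrum are new. We state the results in Sec. III and prove them in the Appendix.

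## II. Model

The traps form a statistically homogeneous set in the plane, with concentration $N$ and minimal spacing $r_0$. Their depths $\varepsilon_i$ below the mobility edge are independent, do not depend on the positions, and have a common continuous distribution. We label a trap by its *rank* $u$, the fraction of traps shallower than it. The ranks are uniform on $[0,1]$.

The total electron concentration is $KN$, with $0<K<1$. In equilibrium the traps with $u>u_F=1-K$ are filled, and $\varepsilon(u_F)=\varepsilon_4$.

Let $nN$ be the uniform concentration of free electrons. The current density is $eNn\mu E$, with a mobility $\mu$ independent of $n$. Three processes occur:

- An empty trap captures an electron at rate $bn$.
- A filled trap is ionized at rate $an$, where $a(u,E)=A\,\mathcal F(\varepsilon(u),E)$ and $\mathcal F$ is the fraction of free electrons with energy above $\varepsilon$.
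- An electron hops from trap $i$ to an empty deeper trap $j$ at a rate $w_{ij}\le\nu e^{-2r_{ij}/\xi}$ [11]. The rates may depend on the traps in any translation-invariant way.

In the notation of [6], $A=A_IN$ and $b=B_RN$. If $f(u,t)$ is the mean occupation of traps of rank $u$, then

$$n=K-\int_0^1 f\,du .$$

Initial states are statistically homogeneous. We do not decouple the occupations of different traps.

We assume that $a$ is continuous, vanishes at $E=0$, strictly increases with $E$, and strictly decreases with $u$ for $E>0$. On each compact interval of positive fields we assume that it is Lipschitz in $E$ and that, for some $\alpha>0$,

$$|a(u,E)-a(u_F,E)|\ge\alpha|u-u_F| .\tag{2}$$

The hot-electron distribution derived in [6] is proportional to $e^{-y}$, with $y=(\varepsilon/\varepsilon_4)^5(E_0/E)^2$. For a constant density of free states it gives

$$\mathcal F=\frac{\Gamma(1/5,y)}{\Gamma(1/5)}\le e^{-y}.\tag{3}$$

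This function meets our assumptions whenever the density of traps is continuous and positive at $\varepsilon_4$.

We write $c=a+b$, $c_F=c(u_F)$, $c_m=A+b$ and $w=\sup_i\sum_jw_{ij}$. Two increasing functions of the field control the problem:

$$\gamma(E)=\int_{u_F}^1a\,du-b(1-K),\qquad n_0(E)=K-\int_0^1\frac bc\,du .\tag{4}$$

We suppose that $\gamma$ becomes positive at some field, and define $E_1$ and $E_h$ by $\gamma(E_1)=0$ and $n_0(E_h)=0$. The *holding field* $E_2$ is the infimum of the fields at which some solution has $\inf_t n(t)>0$.

## III. Discussion

We begin with the critical fields.

**Result 1.** *For any hopping rates, $E_h<E_1$, and the following hold.*

*(a) For $E>E_1$, every solution with $n(0)>0$ has $\liminf_{t\to\infty}n\ge\gamma/c_F$. For $E<E_1$, the insulating state is stable against small perturbations.*

*(b) For $E<E_h$, every solution has $n\to0$. Every conducting stationary state has $n\le n_0(E)$.*

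*(c) The holding field satisfies $0\le n_0(E_2)\le2\sqrt{wK/b}$. In particular, $E_2\to E_h$ as $w\to0$.*

Part (b) has a simple meaning. Hopping only moves electrons to traps that are harder to ionize, so it can only lower $n$.

To make the fields explicit, put $\Lambda=KA/[(1-K)b]$. The threshold is the field at which the average of $\mathcal F$ over the filled tail equals $1/\Lambda$. Equation (4) also gives

$$n_0=\int_{u_F}^1\frac ac\,du-\int_0^{u_F}\frac bc\,du\le\frac{KA\,\mathcal F(\varepsilon_4,E)}{b}-\frac{(1-K)b}{A+b}.$$

Conduction therefore requires $\mathcal F(\varepsilon_4,E)\ge1/[\Lambda(1+A/b)]$. With Eq. (3) we obtain

$$E_1\ge\frac{E_0}{\sqrt{\ln\Lambda}},\qquad E_2\ge\frac{E_0}{\sqrt{\ln[\Lambda(1+A/b)]}} .\tag{5}$$

The proof of part (b) does not need a continuous spectrum, so the second bound also applies to the three-level equations of [6]. It contains no $\varepsilon_g$, whereas the estimate of [6] tends to zero with $\varepsilon_g$.

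For example, take $K=0.01$ and $\Lambda=10$. Then Eq. (5) gives $E_2>0.32E_0$. Replacing $\varepsilon_4$ by $\varepsilon_g=\varepsilon_4/3$ in Eq. (1), including in the lengths, would give $0.064E_0$. That replacement assumes that the tail stays empty in the conducting state. In fact the tail refills by direct capture once the field is too weak to ionize it.

The bound $n\le n_0(E)$ also allows for the incomplete ionization noted in [6], since tail states with $a\ll b$ remain filled.

We now turn to fast hopping, for which part (c) says nothing. If all traps had the same depth, the onset would be continuous, with $n=\gamma/c$. One might expect fast hopping to restore this behaviour by keeping the trapped electrons in equilibrium. It does not.

**Result 2.** *Let $\mathcal L=\ln(e+\nu/b)$. There are constants $C_2,C_3,C_4$, independent of $\nu$ and of the rates $w_{ij}$, with the following properties.*

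*(a) Put $\theta=1/(C_2\mathcal L^{10})<K$. If $0\le E_1-E\le E_1/(C_3\mathcal L^{10})$ and $n(0)\ge\theta$, then $n(t)>\theta/2$ at all times. Hence*

$$\frac{E_1-E_2}{E_1}\ge\frac1{C_3\ln^{10}(e+\nu/b)} .\tag{6}$$

*(b) For each sufficiently small $n>0$, exactly one field $E(n)$ supports a stationary state with this $n$, and*

$$\frac{E_1-E(n)}{E_1}\ge\frac1{C_4\ln^{10}(e+\nu/bn)} .\tag{7}$$

Thus a stable insulating state and a self-sustained conducting state coexist at every hopping rate. By Eq. (7), the stationary states of small current lie below $E_1$ by more than any power of $n$.

The reason is that a trap just above the Fermi level can release its electron only to a deeper empty trap. Such traps are sparse, because the tail is nearly full. Raising $\nu$ enlarges the accessible distance only to $R\sim\xi\ln(\nu/b)$. Traps within a rank interval of order $1/(NR^2)$ above the Fermi level therefore keep the electrons they capture. These electrons are easier to ionize than those in the tail, which gives a positive feedback.

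The whole stationary curve can be found for the relaxation law of [6]. In that law any electron above the Fermi level recombines with any vacancy below it, with a coefficient $W>0$. For a continuous spectrum it reads

$$\partial_tf=n(b-cf)+\begin{cases}-WHf,&u<u_F,\\ WP(1-f),&u>u_F,\end{cases}\tag{8}$$

where $P=\int_0^{u_F}f\,du$ and $H=\int_{u_F}^1(1-f)\,du$. When $a$ takes only two values, these are the equations of [6].

**Result 3.** *The conducting stationary states of Eq. (8) are parametrized by $s>0$:*

$$P=\int_0^{u_F}\frac{b\,du}{c+s+W},\qquad H=\int_{u_F}^1\frac{a\,du}{c+s},\qquad n=H-P,\tag{9}$$

$$\Phi(s,E)\equiv sH-(s+W)P=0 .\tag{10}$$

*Each $s$ determines at most one field, and $n$ strictly decreases with $s$. There is a field $E_*\in[E_h,E_1)$ such that the number of conducting states is zero for $E<E_*$, two for $E_*<E<E_1$, and one for $E\ge E_1$. On the lower conducting branch, $n$ decreases as $E$ increases.*

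Together with the branch $n=0$, this is a single S-shaped curve. No structure in the trap spectrum can produce additional folds within Eq. (8).

These results have limits. Like the Appendix of [6], they concern zero temperature and uniform current, and they neglect Coulomb correlations between trapped electrons and the effect of the field on hops. The band of mobile states is an assumption, and we do not derive it. Hysteresis alone does not establish such a band, since overheating can also produce hysteresis [5]. We do not claim that the exponent 10 is optimal, and our constants are too crude for fitting data.

In summary, breakdown by impact ionization from a continuous tail needs neither a distinguished intermediate level nor slow relaxation to be hysteretic. Its threshold does not depend on hopping, and its holding field is bounded below by a scale set by $\varepsilon_4$.

## IV. Appendix

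### A. Balance equations

We use the standard construction of an exclusion process from independent Poisson signals [12]. A capture signal fills a trap and an ionization signal empties it. A hop signal $i\to j$ moves an electron if $i$ is filled and $j$ is empty.

Suppose two configurations receive the same signals. If one contains the other, it continues to do so. Also, a hop never increases the number of traps at which they differ.

Changing a prescribed $n(t)$ by $\delta n$ therefore changes $\int f\,du$ by at most $c_m\int|\delta n|\,dt$. Picard iteration then gives a unique self-consistent solution. Its $n(t)$ is a nonrandom function.

For a bounded function $\varphi(u)$,

$$\frac d{dt}\int\varphi f\,du=n\int\varphi\,(b-cf)\,du+J_t[\varphi].\tag{11}$$

Here $J_t[\varphi]$ is the sum of $\varphi(u_j)-\varphi(u_i)$ over hops $i\to j$, averaged per trap and per unit time. Hops increase the rank, so for nondecreasing $\varphi$

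$$0\le J_t[\varphi]\le wK(\sup\varphi-\inf\varphi).\tag{12}$$

Equation (8) also satisfies (11) and (12), with $w=W$.

Let $f_*$ be the equilibrium step, equal to 1 for $u>u_F$ and 0 otherwise. Define

$$X=\int(c-c_F)(f-f_*)\,du,\qquad Y=\int(u_F-u)(f-f_*)\,du .$$

Both integrands are nonnegative, and Eq. (2) gives $X\ge\alpha Y$. For any $f$,

$$\int cf\,du-b=\gamma-c_F\Big(K-\int f\,du\Big)+X .\tag{13}$$

Taking $\varphi=1$ in Eq. (11), we find the exact equation

$$\dot n=n\,(\gamma-c_Fn+X).\tag{14}$$

Below, $\tau(t)=\int_0^tn\,dt'$.

### B. Proof of Result 1

Apply Eq. (13) to $f_0=b/c$ at $E=E_1$. It gives $c_Fn_0(E_1)=X>0$, so $E_h<E_1$.

(a) Since $\dot n\ge n(\gamma-c_Fn)$, the claim for $\gamma>0$ follows by comparison with the logistic equation.

Let $\gamma<0$. Equation (11) with the decreasing function $\varphi=c-c_F$ gives $\dot X\le Ac_mn$. As long as $X\le|\gamma|/2$, Eq. (14) gives $n\le n(0)e^{-|\gamma|t/2}$, and hence

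$$X(t)\le X(0)+2Ac_mn(0)/|\gamma| .$$

If the right side is below $|\gamma|/2$, both bounds hold forever. This is the asserted stability.

(b) Fix $t$ and take $\varphi_{t'}(u)=e^{-c(u)[\tau(t)-\tau(t')]}$, which is nondecreasing in $u$. Since $b-cf=-c(f-f_0)$, Eq. (11) gives

$$\frac d{dt'}\int\varphi_{t'}(f-f_0)\,du=J_{t'}[\varphi_{t'}].$$

Integrating, we obtain

$$n(t)=n_0-\int e^{-c\tau(t)}\,[f(u,0)-f_0]\,du-\int_0^tJ_{t'}[\varphi_{t'}]\,dt' .\tag{15}$$

Thus $n\le n_0+e^{-b\tau}$. In a conducting stationary state $\tau\to\infty$, so $n\le n_0$. If $n_0<0$, then $\tau$ stays bounded. Since $\dot n$ is bounded, it follows that $n\to0$.

(c) Part (b) gives $n_0(E_2)\ge0$. For the upper bound, let $n_0>2\sqrt{wK/b}$ and start from $f=f_0$, so that $n(0)=n_0$. While $n\ge n_0/2$, Eq. (12) bounds the last integral in Eq. (15) by

$$wK\int_0^te^{-bn_0(t-t')/2}\,dt'\le\frac{2wK}{bn_0}<\frac{n_0}2 .$$

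Hence $n$ never reaches $n_0/2$. ∎

### C. Retention of electrons near the Fermi level

For a length $R$, let $m=(1+2R/r_0)^2$. This bounds the number of traps within $R$ of a given trap. We take $R$ large enough that $1/(16m)<1-K$.

The total rate of hops longer than $R$ out of any trap is at most $w_R=C\nu e^{-R/\xi}$. Here and below, $C$ denotes constants independent of $\nu$. Put $C_1=10^5$.

**Lemma.** *Suppose that, for some $t_*$,*

$$Y(0)+c_m\tau(t_*)\le\frac1{C_1m^3},\qquad m\,w_R\,t_*\le\frac18 .\tag{16}$$

*Then $Y(t)\ge b\tau(t)/(C_1m^2)$ for all $t\le t_*$.*

*Proof.* Put $\delta=1/(16m)$ and $\eta=1/(8m^2)$. Call a trap $i$ *sheltered* if:

1. $u_F-\delta<u_i<u_F-\delta/2$;
2. no other trap within $R$ of $i$ has $|u-u_F|<\delta$;
3. there is no pair $j,k\ne i$ with $r_{ij}\le R$, $r_{jk}\le R$ and $0<u_k-u_j<\eta$.

Given condition 1, conditions 2 and 3 fail with probabilities at most $2\delta m=1/8$ and $m^2\eta=1/8$. The fraction of sheltered traps is therefore $p\ge3\delta/8$.

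For a sheltered $i$, let $D_i$ be the set of deeper traps within $R$ of it. All of them have $u\ge u_F+\delta$. Sheltered traps are more than $R$ apart, so any trap belongs to at most five sets $D_i$.

Let $G_i$ be the event that, throughout $[0,t_*]$, the set $D_i$ is full and $i$ receives no ionization signal and no signal for an outgoing hop longer than $R$. On $G_i$, an electron at $i$ cannot leave. The event can fail only in three ways.

- *The set $D_i$ initially contains a vacancy.* The number of vacancies with $u\ge u_F+\delta$ is at most $Y(0)/\delta$ per trap.
- *An ionization signal or an outgoing long-hop signal occurs at $i$ or in $D_i$.* This has probability at most $m[A\tau(t_*)+w_Rt_*]$.
- *An electron leaves $D_i$, or moves within it, by a hop no longer than $R$.* By condition 3 this hop raises the rank by at least $\eta$. Equation (11) with $\varphi=u-u_F$, together with $Y\ge0$, gives $\int_0^{t_*}J_t[u]\,dt\le Y(0)+c_m\tau(t_*)$. The number of such hops per trap is at most this quantity divided by $\eta$.

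Let $q_i$ be the probability that $G_i$ fails, for given positions and ranks. Its average $q$ over sheltered traps satisfies

$$q\le\frac5p\left[\frac{Y(0)}\delta+\frac{Y(0)+c_m\tau(t_*)}\eta\right]+m[A\tau(t_*)+w_Rt_*].$$

Inserting $p$, $\delta$ and $\eta$ and using Eq. (16), we get

$$q\le5120\,m^3[Y(0)+c_m\tau(t_*)]+mw_Rt_*\le\tfrac14 .$$

It remains to separate $G_i$ from the capture at $i$. Erase all capture signals at $i$, keeping $n(t)$ fixed, and let $G_i'$ be the corresponding event for the modified process. Erasing captures only removes electrons, so $G_i'$ implies $G_i$.

The event $G_i'$ is independent of the erased signals. It coincides with $G_i$ when there are no such signals, which has probability $e^{-b\tau(t_*)}\ge1/2$. Hence $G_i'$ fails with probability at most $2q_i$.

If $G_i'$ holds and a capture signal reaches $i$ before time $t$, then $i$ is filled at time $t$. This has probability at least $(1-2q_i)(1-e^{-b\tau(t)})$. Since $u_F-u_i>\delta/2$,

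$$Y(t)\ge\frac\delta2\,p\,(1-2q)\,\frac{b\tau(t)}2\ge\frac{3b\tau(t)}{16384\,m^2}.\qquad∎$$

### D. Proof of Result 2

(a) Take $\alpha$ for the field interval $[E_h,E_1]$ and set

$$t_*=\frac{16C_1c_mm^2}{\alpha b},\qquad R=C\xi\mathcal L .$$

For large enough $C$ the second condition in Eq. (16) holds, and $m$ is at most a constant times $\mathcal L^2$. Choose $C_2$ so large that $\theta=1/(C_2\mathcal L^{10})$ obeys $\theta<K$ and

$$\frac{2c_m\theta}\alpha+c_m\theta t_*\le\frac1{C_1m^3}.\tag{17}$$

This is possible because $m^3t_*\propto m^5$. Since $\gamma$ is Lipschitz, we can choose $C_3$ so that the stated fields lie above $E_h$ and have $\gamma\ge-c_m\theta$.

Suppose that $n$ falls to $\theta/2$, for the first time at $t_1$. Move the origin of time to the last earlier moment at which $n=\theta$. Then $\theta/2\le n\le\theta$ on $[0,t_1]$, and $\dot n(0)\le0$.

Equation (14) now gives $X(0)\le2c_m\theta$, so $Y(0)\le2c_m\theta/\alpha$. It also gives $\dot n/n\ge-2c_m\theta$ on $[0,t_1]$. Hence $t_1\ge\ln2/(2c_m\theta)$, which exceeds $t_*$ by Eq. (17).

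By Eq. (17) the Lemma applies. With $\tau(t)\ge\theta t/2$ it yields $X(t)\ge\alpha b\theta t/(2C_1m^2)$. Integrating Eq. (14),

$$\ln\frac{n(t_*)}\theta\ge-2c_m\theta t_*+\frac{\alpha b\theta t_*^2}{4C_1m^2}=2c_m\theta t_*>0 .$$

This contradicts $n(t_*)\le\theta$.

(b) Prescribe a constant $n>0$ and a field $E$. A capture signal removes any difference between two configurations at that trap. The density of differences thus decays at least as $e^{-bnt}$, and there is a unique homogeneous stationary state. By Eq. (11) it satisfies $\int cf\,du=b$.

For $E'>E$, adding the extra ionization signals shows that $f'\le f$. Moreover,

$$\int c'(f-f')\,du=\int(a'-a)f\,du .$$

Hence $\int f\,du$ is continuous and strictly decreasing in $E$. It equals 1 at $E=0$. By Eq. (13) it is below $K-n$ as soon as $\gamma(E)>c_mn$.

For small $n$ there is therefore exactly one self-consistent field $E(n)$. It lies between $E_h$ and any fixed field above $E_1$, so $\alpha$ can be chosen independently of $n$.

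Now take $R=C\xi\ln(e+\nu/bn)$ and $t_*=1/(2C_1m^3c_mn)$. The second condition in Eq. (16) holds for large enough $C$. Either $Y>1/(2C_1m^3)$, or the Lemma applies and gives $Y\ge b/(2C_1^2c_mm^5)$. The latter bound thus holds in both cases.

By Eq. (14),

$$-\gamma=X-c_Fn\ge\frac{\alpha b}{2C_1^2c_mm^5}-c_mn .$$

For small $n$ the last term is less than half of the first. Since $\gamma$ is Lipschitz, Eq. (7) follows. ∎

### E. Proof of Result 3

Charge conservation gives $n=H-P$. In a conducting stationary state put $s=WP/n$, so that $WH/n=s+W$. Equation (8) then gives

$$f=\frac b{c+s+W}\quad(u<u_F),\qquad1-f=\frac a{c+s}\quad(u>u_F).$$

This is Eq. (9), and the definition of $s$ becomes Eq. (10). Conversely, any root $s>0$ gives $n=WP/s>0$ and a stationary state.

Since $H$ increases and $P$ decreases with $E$, the function $\Phi$ strictly increases with $E$. So each $s$ determines at most one field.

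Both $P$ and $H$ decrease with $s$. Compare two solutions with $s'>s$. If $E'\ge E$, the formula $n=WP/s$ gives $n'<n$. If $E'<E$, the formula $n=WH/(s+W)$ gives the same conclusion.

To count the roots, expand $\Psi=(s+c_F)\Phi$ in partial fractions:

$$\Psi=\gamma(s+c_F)+S-\int_{u_F}^1\frac{ac\,(c_F-c)}{s+c}\,du-\int_0^{u_F}\frac{bc\,(c+W-c_F)}{s+c+W}\,du,$$

where

$$S=\int_0^{u_F}bc\,du-\int_{u_F}^1ac\,du>-c_F\gamma .$$

Both integrands in $\Psi$ are positive, so $\Psi$ is strictly concave in $s$. Also $\Psi(0)<0$.

For $\gamma\ge0$, the function $\Psi$ increases and is eventually positive, so it has exactly one root.

For $\gamma<0$, it tends to $-\infty$, so it has two roots if its maximum is positive and none if its maximum is negative. The maximum is positive just below $E_1$ by continuity. There are no roots below $E_h$, by Result 1(b). Since $\Phi$ increases with $E$, the two cases are separated by a single field $E_*\in[E_h,E_1)$.

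Finally, the interval on which $\Phi>0$ widens as $E$ increases. The larger root therefore grows, and the corresponding $n$ falls. ∎
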